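\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}

\title{The number of distinct palindromes in a two-dimensional word}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A word of length $n$ has at most $n$ distinct nonempty palindromic factors. In 2019, Mahalingam and Pandoh studied the corresponding problem for arrays, where a palindrome is a subarray that is unchanged by a half-turn. For an $n\times n$ array, the known upper bounds are of order $n^3$. In this paper, we prove that an $n\times n$ array over any alphabet contains $O(n^2\log^2 n)$ distinct palindromes, and that some binary arrays contain $\Omega(n^2\log n)$. This determines the maximum up to one logarithmic factor. We also show that no such bound holds in three dimensions, where a cube of side $n$ can contain $\Omega(n^{7/2})$ distinct palindromes.
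\end{abstract}

\section{Introduction}

The extremal theory of palindromes begins with an observation of Droubay, Justin, and Pirillo~\cite{DJP}: appending a letter to a word creates at most one new palindromic factor. A word of length $n$ therefore has at most $n$ distinct nonempty palindromic factors, and the words that meet this bound are called \emph{rich}~\cite{GJWZ}. The bound can fail badly for objects other than words. Brlek, Lafreni\`ere, and Proven\c{c}al~\cite{BLP} found labelled trees with $n$ edges whose paths spell $\Omega(n^{3/2})$ distinct palindromes, and Gawrychowski, Kociumaka, Rytter, and Wale\'n~\cite{GKRW} proved a matching upper bound.

In this paper, we study the same question for rectangular arrays. An array is a \emph{palindrome} if it is unchanged by a rotation through $180$ degrees. Berth\'e and Vuillon~\cite{BV} used such palindromes to characterize two-dimensional Sturmian sequences, and Geizhals and Sokol~\cite{GS} gave algorithms for finding them. Let $P(m,n)$ denote the largest number of distinct nonempty palindromic subarrays of an $m\times n$ array, over any alphabet.

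The problem of determining $P(m,n)$ was taken up by Mahalingam and Pandoh~\cite{MP}, who found the exact maximum for binary arrays with two rows and gave upper bounds in general. Applying the argument of Droubay, Justin, and Pirillo to each band of consecutive rows gives $P(m,n)\leq \binom{m+1}{2}n$. To our knowledge, no bound of smaller order than $n^3$ was known for $P(n,n)$. This leaves open whether arrays behave like words, with roughly one palindrome per cell, or like trees, with polynomially more. We resolve this by proving the following two theorems.

\begin{theorem}\label{Theorem:Upper}
There is an absolute constant $C$ such that
\begin{equation*}
P(m,n)\leq C\,mn\log^2 n
\end{equation*}
whenever $1\leq m\leq n$ and $n\geq 2$.
\end{theorem}

\begin{theorem}\label{Theorem:Lower}
There is an absolute constant $c>0$ such that, for all sufficiently large $n$, some binary $n\times n$ array contains at least $c\,n^2\log n$ distinct palindromes.
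\end{theorem}

Thus $P(n,n)=n^{2+o(1)}$, but the number of palindromes is not bounded by a constant times the area. A factor of $\log n$ remains between the two bounds, and we have not been able to remove it.

The closest earlier results that we know concern repetitions. Charalampopoulos, Radoszewski, Rytter, Wale\'n, and Zuba~\cite{CRRWZ} proved that an $n\times n$ array contains $O(n^2\log^2 n)$ distinct \emph{quartics}, which are arrays made of $2\times 2$ equal blocks. Charalampopoulos, Gawrychowski, and Ghazawi~\cite{CGG} later obtained the optimal bound $O(n^2\log n)$. As in that work, we sort subarrays by the orders of magnitude of their two sides. We also use the notion of lattice periodicity from Amir and Benson's classification of periodic arrays~\cite{AB}.

In outline, the proof of Theorem~\ref{Theorem:Upper} goes as follows. We count each palindrome at its first occurrence, and we group these occurrences into clusters of nearly equal rectangles. Suppose that a palindrome in a cluster has a shortest period of relative length about $\delta$. If it is not lattice-periodic, then $O(1/\delta)$ palindromes like it can share a given corner. On the other hand, the period of a first occurrence must fail just outside the rectangle, and this confines one of its corners to an $O(\delta)$ fraction of the possible positions. The two factors cancel.

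In Section~\ref{Section:Background}, we fix notation and prove two basic facts about pairs of palindromes. In Section~\ref{Section:Structure}, we describe the structure of a cluster and bound its size. We prove Theorem~\ref{Theorem:Upper} in Section~\ref{Section:Upper} and Theorem~\ref{Theorem:Lower} in Section~\ref{Section:Lower}. In Section~\ref{Section:Conclusion}, we consider three-dimensional arrays and ask two questions.

\section{Notation, Terminology, and Background}\label{Section:Background}

\subsection{Arrays}

All intervals are intervals of integers, and all logarithms are to base $2$. An \emph{$m\times n$ array} is a map $M$ from $[1,m]\times[1,n]$ to an alphabet. We extend $M$ to $\Z^2$ by giving every other cell one new letter. The first coordinate of a cell is its row, and rows are numbered from top to bottom.

A \emph{rectangle} is a nonempty set $R=[a,b]\times[c,d]$ contained in $[1,m]\times[1,n]$. Its \emph{height} is $b-a+1$ and its \emph{width} is $d-c+1$. It has a corner cell in each of four \emph{positions}: top left, top right, bottom left, and bottom right. We write
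\begin{equation*}
s(R)=(a+b,\,c+d),
\end{equation*}
so that $p\mapsto s(R)-p$ is the half-turn that preserves $R$. The rectangle $R$ is \emph{palindromic} if $M(s(R)-p)=M(p)$ for all $p\in R$.

A translate $R+t$ is a \emph{copy} of $R$ if $M(p+t)=M(p)$ for all $p\in R$. A vector is \emph{negative} if its first nonzero coordinate is negative. We call $R$ a \emph{first palindrome} if it is palindromic and has no copy $R+t$ with $t$ negative. The number of distinct palindromes in $M$ is equal to the number of first palindromes.

A nonzero vector $\lambda=(\lambda_1,\lambda_2)\in\Z^2$ is a \emph{period} of $R$ if $M(p)=M(p+\lambda)$ whenever both $p$ and $p+\lambda$ lie in $R$. If $\lambda$ is a period of $R$, then so is $-\lambda$.

\subsection{Pairs of Palindromes}

Our first lemma and its corollary are the argument of Droubay, Justin, and Pirillo~\cite{DJP}, stated for arrays.

\begin{lemma}\label{Lemma:Mirror}
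If $R'\subseteq R$ are palindromic rectangles, then $R'+s(R)-s(R')$ is a copy of $R'$.
\end{lemma}

\begin{proof}
Let $p\in R'$ and $q=s(R')-p$. Then $q\in R'\subseteq R$, so $M(p)=M(q)=M(s(R)-q)$.
\end{proof}

\begin{corollary}\label{Corollary:Band}
At most $n$ first palindromes have a given set of rows, and at most $m$ have a given set of columns.
\end{corollary}

\begin{proof}
If two distinct palindromic rectangles have the same rows and the same last column, then the narrower one has a copy further to the left by Lemma~\ref{Lemma:Mirror}. So a first palindrome is determined by its rows and its last column. The second statement follows in the same way.
\end{proof}

If two prefixes of a word are palindromes, then the difference of their lengths is a period. The next lemma extends this standard fact to rectangles, which need not be nested.

\begin{lemma}\label{Lemma:Corner}
Suppose that distinct palindromic rectangles $R$ and $R'$ have the same corner in some position. Then $s(R')-s(R)$ is a period of both.
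\end{lemma}

\begin{proof}
By reflecting the array, we may assume that the common corner $z$ is the top left one. Let $\lambda=s(R')-s(R)$. If the bottom right corner of $R$ is $y$, then that of $R'$ is $y+\lambda$, and in particular $\lambda\neq 0$.

Suppose that $p,p+\lambda\in R$, and let $q=s(R)-p=z+y-p$. Comparing vectors coordinatewise, we have $q\geq z$ because $p\leq y$, and $q\leq y+\lambda$ because $p+\lambda\geq z$. Hence $q\in R'$, and
\begin{equation*}
M(p)=M(q)=M(s(R')-q)=M(p+\lambda).
\end{equation*}
So $\lambda$ is a period of $R$. By symmetry, $-\lambda$ is a period of $R'$.
\end{proof}

\subsection{Clusters}

Throughout, we let $\eps=1/64$. A rectangle has \emph{type} $(A,B)$ if $A$ and $B$ are the largest powers of $2$ that do not exceed its height and its width, respectively. It is \emph{thick} if $A,B\geq 64$. When working with rectangles of type $(A,B)$, we measure all distances with the norm
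\begin{equation*}
\norm{(x,y)}=\max\left(\frac{|x|}{A},\frac{|y|}{B}\right).
\end{equation*}
Opposite sides of a thick rectangle are then at distance at least $1-\eps$. A period $\lambda$ is \emph{short} if $\norm{\lambda}<\eps$.

We partition the thick first palindromes into nonempty \emph{clusters}. The cluster of $[a,b]\times[c,d]$ is determined by its type $(A,B)$ and the four integers
\begin{equation*}
\left\lfloor\frac{a}{\eps A}\right\rfloor,\quad
\left\lfloor\frac{b}{\eps A}\right\rfloor,\quad
\left\lfloor\frac{c}{\eps B}\right\rfloor,\quad
\left\lfloor\frac{d}{\eps B}\right\rfloor.
\end{equation*}
Thus corresponding sides of two members of a cluster are at distance less than $\eps$. In particular, the corners in a given position all lie in a single $A\times B$ block of cells.

\section{The Structure of a Cluster}\label{Section:Structure}

Throughout this section, let $M$ be an $m\times n$ array with $m\leq n$, and let $\mathcal{C}$ be a cluster of type $(A,B)$. Our goal is the following result.

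\begin{proposition}\label{Prop:Cluster}
We have $|\mathcal{C}|\leq (5+544\log n)\,AB$.
\end{proposition}

In Section~\ref{Subsection:Lattice}, we count the members of $\mathcal{C}$ that are periodic in two sufficiently different directions. In Section~\ref{Subsection:Common}, we bound the number of other members with a given corner. In Section~\ref{Subsection:Marked}, we mark one corner of each member that has a short period, and we show that few cells are marked.

\subsection{Lattice-Periodic Palindromes}\label{Subsection:Lattice}

We say that $R\in\mathcal{C}$ is \emph{lattice-periodic} if it has short periods $\lambda$ and $\mu$ with
\begin{equation*}
\lambda_1\lambda_2>0>\mu_1\mu_2.
\end{equation*}
Such vectors are linearly independent. The next lemma is a version of a known property of lattice-periodic arrays~\cite{AB}, and we include a proof for completeness.

\begin{lemma}\label{Lemma:Extension}
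Let $R$, $\lambda$, and $\mu$ be as above, and let $\Lambda=\Z\lambda+\Z\mu$. Then there is a unique $\Lambda$-periodic map $F_R$ on $\Z^2$ that agrees with $M$ on $R$.
\end{lemma}

\begin{proof}
Let $o=s(R)/2$, and let $D_R$ be the set of cells within distance $\eps$ of $o$. The set $D_R$ meets every coset of $\Lambda$ in $\Z^2$, since it contains every cell of the form $o+x\lambda+y\mu$ with $|x|,|y|\leq 1/2$. This gives uniqueness. For existence, we must show that $M(p)=M(q)$ whenever $p,q\in R$ and $q-p\in\Lambda$. It suffices to join $p$ to $q$ inside $R$ by steps $\pm\lambda$ and $\pm\mu$.

One of these four steps lies in each open quadrant. So from any cell of $R$ we can take a step that points towards $o$ in both coordinates, where either direction is allowed in a coordinate that already agrees with $o$. In each coordinate, such a step either brings us at least one unit closer to $o$ or leaves us within distance $\eps$ of $o$. Repeating this, we stay in $R$ and eventually reach $D_R$.

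We may therefore assume that $p,q\in D_R$. Write $q=p+\alpha\lambda+\beta\mu$. As $t$ increases from $0$ to $1$, follow the cell $p+\lfloor t\alpha\rfloor\lambda+\lfloor t\beta\rfloor\mu$, changing one coefficient at a time. This walk stays within distance $2\eps$ of the segment from $p$ to $q$. Hence it stays within distance $3\eps$ of $o$, and so inside $R$.
\end{proof}

\begin{lemma}\label{Lemma:Lattice}
At most $4AB$ members of $\mathcal{C}$ are lattice-periodic.
\end{lemma}

\begin{proof}
We first show that $F_R$ does not depend on $R$. Let $R,R'\in\mathcal{C}$ be lattice-periodic, and let $\nu$ be a short period of $R'$. For $q\in D_R$, both $q$ and $q+\nu$ lie in $R\cap R'$, so
\begin{equation*}
F_R(q+\nu)=M(q+\nu)=M(q)=F_R(q).
\end{equation*}
Since $D_R$ meets every coset of $\Lambda$, the map $F_R$ is invariant under translation by $\nu$. Thus $F_R$ and $F_{R'}$ are both periodic with respect to the lattice chosen for $R'$. They agree on $D_{R'}\subseteq R\cap R'$, so they are equal.

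Let $F$ be this common map, and let $\Gamma\leq\Z^2$ be the group of all translations that preserve $F$. The map $p\mapsto F(s(R)-p)$ is $\Lambda$-periodic and agrees with $M$ on $R$, so it is equal to $F$ by Lemma~\ref{Lemma:Extension}. By composing two half-turns, we see that all of the vectors $s(R)$ lie in one coset of $\Gamma$. Hence they lie in at most four cosets of $2\Gamma$.

Suppose that $R$ and $R'$ have the same height and width, say $R'=R+t$, and that $s(R')-s(R)=2t$ belongs to $2\Gamma$. Then $t\in\Gamma$, so $R'$ is a copy of $R$. Both are first palindromes, so $R=R'$. It follows that at most four lattice-periodic members have a given height and width, and there are $AB$ possibilities for these dimensions.
\end{proof}

\subsection{Palindromes with a Common Corner}\label{Subsection:Common}

Suppose that $R\in\mathcal{C}$ has a short period. Choose a period $\lambda(R)$ of least norm, with its sign chosen so that it is negative. The \emph{scale} of $R$ is the integer power $\delta$ of $2$ such that
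\begin{equation*}
\delta/2<\norm{\lambda(R)}\leq\delta.
\end{equation*}
We have $1/n\leq\delta\leq\eps$, so there are at most $\log n$ possible scales.

\begin{lemma}\label{Lemma:Partners}
Fix a scale $\delta$, a position, and a cell $z$. At most $1/\delta$ members of $\mathcal{C}$ have scale $\delta$, are not lattice-periodic, and have corner $z$ in the given position.
\end{lemma}

\begin{proof}
Let $R$ and $R'$ be two such members. The vector $s(R')-s(R)$ is the difference of their corners opposite to $z$, so its norm is less than $\eps$. By Lemma~\ref{Lemma:Corner}, it is a period of both, so its norm is greater than $\delta/2$.

Consider first those members that have no short period $\lambda$ with $\lambda_1\lambda_2<0$. Their vectors $s(R)=(x,y)$ are totally ordered coordinatewise. The quantity $x/A+y/B$ increases by more than $\delta/2$ from each one to the next, and by less than $2\eps$ in total. So there are at most $1+4\eps/\delta\leq 5\eps/\delta$ of them.

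The remaining members are not lattice-periodic either, so they have no short period $\lambda$ with $\lambda_1\lambda_2>0$. The same argument applies to them, with $-y$ in place of $y$. The total is at most $10\eps/\delta\leq 1/\delta$.
\end{proof}

\subsection{Marked Corners}\label{Subsection:Marked}

Let $R\in\mathcal{C}$ have a short period, and let $\lambda=\lambda(R)$. Since $\lambda$ is negative and $R$ is a first palindrome, the translate $R+\lambda$ is not a copy of $R$. So there is a cell $p\in R$ with
\begin{equation*}
M(p+\lambda)\neq M(p).
\end{equation*}
We call every such cell a \emph{break} of $R$.

If $\lambda_1\lambda_2>0$, then we call the top left and bottom right corners of $R$ its \emph{end corners}. Otherwise, its end corners are the top right and bottom left corners. The other two corners are its \emph{side corners}. From an end corner, one of $\pm\lambda$ points \emph{inward}, meaning that each of its coordinates is zero or points towards the opposite corner.

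We associate two subsets of $R$ with each corner $z$ of $R$.
\begin{itemize}
\item The \emph{tip} at $z$ consists of the cells of $R$ at distance less than $4\eps$ from $z$.
\item The \emph{zone} $Z(R,z)$ consists of the cells of $R$ at distance at least $4\eps$ from each of the two sides that do not contain $z$.
\end{itemize}
A zone is most of the rectangle. If $z$ and $\bar z$ are opposite corners, then the half-turn of $R$ exchanges $Z(R,z)$ and $Z(R,\bar z)$. Moreover, every cell of $R$ outside these two zones lies in the tip at one of the other two corners.

We now mark one corner of $R$. If some break lies in $Z(R,z)$ for a side corner $z$, then we mark such a corner and say that $R$ is \emph{side-marked}. Otherwise, every break lies in the tip at an end corner. We then mark an end corner whose tip contains a break, and say that $R$ is \emph{end-marked}.

\begin{lemma}\label{Lemma:Marked}
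Fix a scale $\delta$ and a position. At most $136\,\delta AB$ cells occur in that position as the marked corner of a member of $\mathcal{C}$ of scale $\delta$.
\end{lemma}

\begin{proof}
We consider only members of scale $\delta$ whose marked corner is in the given position, and we assume that there is at least one. Let $h=\lfloor\delta A\rfloor$ and $w=\lfloor\delta B\rfloor$, which are not both zero. Let $e=(\pm 2h,\pm 2w)$, with the signs chosen so that $e$ points outward from a corner in the given position.

For members $R$ and $R'$ with marked corners $z$ and $z'$, write $R\prec R'$ if $z'=z+je$ for some integer $j\geq 1$. The two sides of $R'$ through $z'$ then lie at least $2h$ rows and $2w$ columns beyond those of $R$. The other two sides are within distance $\eps$ of those of $R$. Since $2\delta\leq 3\eps$, we obtain the following property.
\begin{equation}\label{Eq:Margin}
\parbox{0.82\textwidth}{If $R\prec R'$ and $p\in Z(R,z)$, then $p+\nu+\nu'\in R'$ for all $\nu,\nu'\in\Z^2$ of norm at most $\delta$.}
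\end{equation}

\begin{claim}\label{Claim:End}
There are no end-marked members $R$ and $R'$ with $R\prec R'$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{Claim:End}]
Suppose otherwise. Let $\lambda=\lambda(R)$, and let $p$ be a break of $R$ in the tip at its marked corner $z$. The marked corner of $R'$ is an end corner in the same position, so one of the vectors $\pm\lambda(R')$ points inward from $z$. Call it $\mu$.

Let $k$ be the least positive integer such that $p+k\mu$ is not in the tip at $z$. For $0\leq i\leq k$, the cell $p+i\mu$ lies in $R$ within distance $5\eps$ of $z$, and hence in $Z(R,z)$. By (\ref{Eq:Margin}), the cells $p+i\mu$ and $p+i\mu+\lambda$ all lie in $R'$. Since $\mu$ is a period of $R'$, we have
\begin{equation*}
M(p+k\mu)=M(p)\neq M(p+\lambda)=M(p+k\mu+\lambda).
\end{equation*}
So $p+k\mu$ is a break of $R$ that lies in no tip. This is impossible, because $R$ is end-marked.
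\end{proof}

\begin{claim}\label{Claim:Side}
If $R_0\prec R_1\prec\cdots\prec R_k$ are side-marked, then $k\leq 16$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{Claim:Side}]
Let $z_i$ be the marked corner of $R_i$, and let $\lambda^{(i)}=\lambda(R_i)$. For $i<j$, take a break $p\in Z(R_i,z_i)$ of $R_i$. By (\ref{Eq:Margin}), both $p$ and $p+\lambda^{(i)}$ lie in $R_j$, so $\lambda^{(i)}$ is not a period of $R_j$. Hence the vectors $\lambda^{(i)}$ are distinct.

Suppose that $k\geq 17$. The ball of radius $\delta$ is a union of $16$ sets of diameter $\delta/2$, so there are indices $1\leq i<j\leq k$ such that
\begin{equation*}
\nu=\lambda^{(i)}-\lambda^{(j)}
\end{equation*}
satisfies $0<\norm{\nu}\leq\delta/2$. We show that $\nu$ is a period of $R_0$, which contradicts the fact that $R_0$ has scale $\delta$.

For $q\in Z(R_0,z_0)$, applying (\ref{Eq:Margin}) to $R_i$ and then to $R_j$ gives
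\begin{equation*}
M(q)=M(q+\lambda^{(i)})=M(q+\lambda^{(i)}-\lambda^{(j)}).
\end{equation*}
The same holds with $i$ and $j$ exchanged, so
\begin{equation}\label{Eq:Zone}
M(q)=M(q+\nu)=M(q-\nu)\quad\text{for all } q\in Z(R_0,z_0).
\end{equation}
Now suppose that $p,p+\nu\in R_0$, and let $\bar z_0$ be the corner opposite to $z_0$.

\smallskip
\noindent\textbf{Case 1:} We have $p\in Z(R_0,z_0)$. Then $M(p)=M(p+\nu)$ by (\ref{Eq:Zone}).

\smallskip
\noindent\textbf{Case 2:} We have $p\in Z(R_0,\bar z_0)$. Then $q=s(R_0)-p$ lies in $Z(R_0,z_0)$. Since $R_0$ is palindromic, equation (\ref{Eq:Zone}) gives $M(p)=M(q)=M(q-\nu)=M(p+\nu)$.

\smallskip
\noindent\textbf{Case 3:} The cell $p$ lies in neither zone. Since $z_0$ and $\bar z_0$ are the side corners, $p$ lies in the tip at an end corner. Let $\mu=\pm\lambda^{(0)}$ point inward from that corner, and let $\ell$ be the least positive integer such that $p+\ell\mu$ is not in this tip. For $0\leq t\leq\ell$, the cells $p+t\mu$ and $p+\nu+t\mu$ are within distance $6\eps$ of the corner and remain in $R_0$. The cell $p+\ell\mu$ lies in no tip, so it falls under Case~1 or Case~2. Since $\mu$ is a period of $R_0$, we have
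\begin{equation*}
M(p)=M(p+\ell\mu)=M(p+\ell\mu+\nu)=M(p+\nu).\qedhere
\end{equation*}
\end{proof}

By the two claims, each progression $z+\Z e$ contains at most $17$ marked corners of each of the two kinds. All of the marked corners lie in one $A\times B$ block. Every progression that meets this block contains a cell $z$ of the block for which $z+e$ is outside the block, and there are at most
\begin{equation*}
2hB+2wA\leq 4\delta AB
\end{equation*}
such cells. So there are at most $2\cdot 17\cdot 4\delta AB=136\,\delta AB$ marked corners.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:Cluster}]
By Lemma~\ref{Lemma:Corner}, two members of $\mathcal{C}$ with the same top left corner both have a short period. So at most $AB$ members have no short period. By Lemma~\ref{Lemma:Lattice}, at most $4AB$ members are lattice-periodic.

We sort the remaining members by their scale $\delta$ and by the position of their marked corner. This gives at most $4\log n$ classes. By Lemmas~\ref{Lemma:Partners} and~\ref{Lemma:Marked}, each class has at most
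\begin{equation*}
136\,\delta AB\cdot\frac{1}{\delta}=136\,AB
\end{equation*}
members.
\end{proof}

\section{The Upper Bound}\label{Section:Upper}

It remains to sum Proposition~\ref{Prop:Cluster} over all clusters. There are $O(\log^2 n)$ types, but a first palindrome cannot lie in the lower half of another palindrome, and this saves a logarithmic factor.

\begin{lemma}\label{Lemma:Packing}
Let $M$ be an $m\times n$ array with $m\leq n$ and $n\geq 2$, and let $(A_{\mathcal{C}},B_{\mathcal{C}})$ denote the type of a cluster $\mathcal{C}$. Then
\begin{equation*}
\sum_{\mathcal{C}}A_{\mathcal{C}}B_{\mathcal{C}}=O(mn\log n).
\end{equation*}
\end{lemma}

\begin{proof}
The ratio $A_{\mathcal{C}}/B_{\mathcal{C}}$ takes at most $2\log n+1$ values. So it suffices to show that the clusters with one fixed ratio contribute $O(mn)$.

From each such cluster, choose a member $R=[a,b]\times[c,d]$, say of type $(A,B)$. Let $H(R)$ be the set of cells $(i,j)$ with
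\begin{equation*}
\frac{a+b}{2}+\frac{A}{8}\leq i\leq b-\frac{A}{8}
\quad\text{and}\quad
c+\frac{B}{8}\leq j\leq d-\frac{B}{8}.
\end{equation*}
Since $R$ is thick, the set $H(R)$ has at least $A/8$ rows and at least $B/2$ columns, so $|H(R)|\geq AB/16$. It is now enough to show that each cell lies in $O(1)$ of the sets $H(R)$.

Suppose that another chosen member $R'$ meets $H(R)$ and has type $(A',B')$ with $A'\leq A/16$. The ratio is fixed, so $B'\leq B/16$ as well. Then $R'$ has height less than $A/8$ and width less than $B/8$. Hence $R'$ is contained in $R$ and lies strictly below the centre of $R$. The vector $s(R)-s(R')$ is therefore negative, and Lemma~\ref{Lemma:Mirror} contradicts the fact that $R'$ is a first palindrome.

It follows that the sets $H(R)$ containing a given cell come from at most four types. Each side of a rectangle is within distance $2$ of each of its cells, so at most $(2/\eps+1)^4$ clusters of a given type have a member containing the cell. This completes the proof.
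\end{proof}

\begin{proof}[Proof of Theorem~\ref{Theorem:Upper}]
A rectangle that is not thick has fewer than $64$ rows or fewer than $64$ columns. By Corollary~\ref{Corollary:Band}, there are at most $128\,mn$ first palindromes of this kind. By Proposition~\ref{Prop:Cluster} and Lemma~\ref{Lemma:Packing}, the number of thick first palindromes is at most
\begin{equation*}
(5+544\log n)\sum_{\mathcal{C}}A_{\mathcal{C}}B_{\mathcal{C}}=O(mn\log^2 n).\qedhere
\end{equation*}
\end{proof}

\section{The Lower Bound}\label{Section:Lower}

In this section, we show that a sparse random array contains many palindromes with exactly two nonzero entries.

\begin{proof}[Proof of Theorem~\ref{Theorem:Lower}]
Let $n\geq 8$. Let $\mathcal{X}$ be the set of all $a\times b$ palindromes over $\{0,1\}$ that contain exactly two $1$'s, where
\begin{equation*}
2\leq a\leq\frac{n}{4}\quad\text{and}\quad\frac{n}{2a}<b\leq\frac{n}{a}.
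\end{equation*}
For each $a$, there are at least $n/(2a)-1\geq n/(4a)$ choices for $b$. For each pair $(a,b)$, there are $\lfloor ab/2\rfloor\geq\lfloor n/4\rfloor$ ways to place two $1$'s symmetrically. Hence
\begin{equation*}
|\mathcal{X}|\geq\left\lfloor\frac{n}{4}\right\rfloor\sum_{a=2}^{\lfloor n/4\rfloor}\frac{n}{4a}=\Omega(n^2\log n).
\end{equation*}

Let $M$ be a random $n\times n$ array whose entries are independently equal to $1$ with probability $1/n$, and to $0$ otherwise. Fix $X\in\mathcal{X}$, and let $N$ be the number of occurrences of $X$ in $M$. Since $a,b\leq n/2$, there are at least $n^2/4$ placements of $X$. Since $ab\leq n$, we have
\begin{equation*}
\mathbb{E}N\geq\frac{n^2}{4}\cdot\frac{1}{n^2}\left(1-\frac{1}{n}\right)^{n}\geq\frac{1}{16}.
\end{equation*}
To bound $\mathbb{E}N^2$, we ignore the conditions on the $0$'s. Each placement requires two $1$'s. It shares one of them with at most two other placements, and it shares neither with the rest. Thus
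\begin{equation*}
\mathbb{E}N^2\leq n^2\cdot n^{-2}+2n^2\cdot n^{-3}+n^4\cdot n^{-4}\leq 3.
\end{equation*}
By the Cauchy--Schwarz inequality, the probability that $N>0$ is at least $(\mathbb{E}N)^2/\mathbb{E}N^2\geq 1/768$. By linearity of expectation, some array $M$ contains at least $|\mathcal{X}|/768$ members of $\mathcal{X}$.
\end{proof}

\section{Dimensions 3 and More}\label{Section:Conclusion}

A $d$-dimensional array is a palindrome if it is unchanged by the point reflection in its centre. Let $P_d(n)$ be the largest number of distinct palindromic subarrays of a $d$-dimensional cube of side $n$, over any alphabet. We have $P_1(n)=n$, and Theorems~\ref{Theorem:Upper} and~\ref{Theorem:Lower} give $P_2(n)=n^{2+o(1)}$. This pattern does not continue.

\begin{proposition}\label{Prop:Three}
We have $P_3(n)=\Omega(n^{7/2})$.
\end{proposition}

\begin{proof}
Let $k\geq 1$ and $t=(17k,17k,17k)$, and define
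\begin{align*}
U&=\{u\in[-8k,8k]^3 : u_1+u_2+u_3=0\},\\
V&=\{v\in[-8k,8k]^3 : v_1+v_2+2v_3=0\}.
\end{align*}
In the cube $[-8k,25k]^3$, give each cell of $U\cup(V+t)$ a letter chosen independently and uniformly from $\{1,\ldots,\lfloor\sqrt{k}\rfloor\}$, and give every other cell the letter $0$.

No two cells of $U$ are comparable coordinatewise, and the same holds for $V$. So the box with opposite corners $u\in U$ and $v+t\in V+t$ has nonzero letters only at these two corners. It is a palindrome if the two letters agree.

Fix $r\in[1,k]^3$. For each $u_1\in[1,k]$, set $u_3=-(r_1+r_2+2r_3)$ and $u_2=-u_1-u_3$. Then $u\in U$ and $u+r\in V$. This gives $k$ boxes with diagonal $r+t$, whose pairs of nonzero corners are disjoint. A given nonzero letter occupies both corners of at least one of these boxes with probability at least $1-(1-1/k)^k\geq 1/2$. Different choices of $r$ and of the letter give different palindromes. So some array of side $33k+1$ contains at least $k^3\lfloor\sqrt{k}\rfloor/2$ distinct palindromes.
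\end{proof}

We close with two questions.

\begin{question}
Is $P(n,n)=O(n^2\log n)$?
\end{question}

\begin{question}
For $d\geq 3$, what is the infimum of the numbers $\alpha$ such that $P_d(n)=O(n^{\alpha})$? Does it change if the alphabet is fixed?
\end{question}

\end{document}
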